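\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}

\theoremstyle{plain} \newtheorem{Thm}{Theorem}[section]
\theoremstyle{plain} \newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{plain} \newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition} \newtheorem{Rem}[Thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\l}{\lambda}
\renewcommand{\b}{\beta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wrhob}{\widetilde{\rho}_\beta}

\begin{document}

\title[A short proof of Ramanujan's Master Theorem]{A short proof of Ramanujan's Master Theorem\\ for Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A85; Secondary 43A90, 22E30}
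\keywords{Ramanujan's Master Theorem, symmetric spaces, spherical transform, spherical Fourier series, conical functions}

\begin{abstract}
The Master Theorem of \'Olafsson and Pasquale continues an alternating spherical Fourier series from a compact symmetric space to the noncompact dual and computes its spherical transform there. We prove it by writing the series as the average over $K$ of an ordinary power series, evaluated at the fundamental conical functions. The continuation then comes from Hardy's one-variable argument. Neither Opdam's estimates nor the $L^p$-Schwartz isomorphism theorem is needed, and the interpolation formula is obtained as an absolutely convergent integral on the whole tube on which it is stated.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Ramanujan's Master Theorem is the rule that passes from the first to the second of the formulas
\begin{equation}\label{eq:classical}
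f(x)=\sum_{k=0}^\infty(-1)^k a(k)x^k\,,\qquad
\int_0^\infty f(x)\,x^{-\l-1}\,dx=-\frac{\pi}{\sin(\pi\l)}\,a(\l)\,.
\end{equation}
Hardy \cite[Ch.~XI]{Hardy} justified it for $-\delta<\Re\l<0$ when $a$ is holomorphic and $O(e^{-P\Re\l+A|\Im\l|})$ on the half-plane $\Re\l>-\delta$, with $A<\pi$ and $0<\delta\le1$. He converts the series into an integral along a vertical line by taking residues, and then inverts a Mellin transform.

Bertram \cite{Bertram} read \eqref{eq:classical} as a link between Fourier analysis on the circle and on the positive half-line, and established the corresponding link for dual symmetric spaces $U/K$ and $G/K$ of rank one. Symmetric cones were treated by Ding, Gross and Richards \cite{DGR}, and Hermitian spaces by Ding \cite{Ding}. The theorem for semisimple spaces of any rank $l$ is due to \'Olafsson and Pasquale \cite[Theorem 2.1]{OP}, who later adapted their method to root systems \cite{OP2}. Other variants are in \cite{PR,KP}.

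The proof in \cite{OP}, which is the only one we know in this generality, carries the spherical functions through an $l$-fold contour integration. It relies on their holomorphic extension together with Opdam's estimates \cite{Opdam}, on a case-by-case description of the Plancherel density, and on the $L^p$-Schwartz isomorphism theorem of Trombi and Varadarajan \cite{TV}.

The proof given here removes the spherical functions at the outset. There is a holomorphic map $\Delta$ from the complexified symmetric space to $\C^l$ such that the spherical function $\psi_\mu$ is the $K$-average of the monomial $\Delta^\mu$. Hence
\begin{equation}\label{eq:idea}
\sum_\mu \gamma_\mu\psi_\mu(x)=\int_K F\big(\Delta(kx)\big)\,dk\,,\qquad\text{where}\quad F(z)=\sum_\mu \gamma_\mu z^\mu\,.
\end{equation}
For the coefficients of the Master Theorem, Hardy's argument continues $F$ to a product of sectors around $]0,\infty[^l$. Since $\Delta$ maps $G/K$ into $]0,\infty[^l$, the integral in \eqref{eq:idea} is holomorphic near $G/K$, and it is the required continuation. To compute its spherical transform we cut off a Euclidean Fourier transform and apply the Plancherel and Paley--Wiener theorems.

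Several ideas are borrowed. The coordinates on the spectral parameter, the normalizing function $b$, and the cancellation of its poles under symmetrization come from \cite{OP}. Harish-Chandra's integral was used on the complexified space by Clerc \cite{Clerc} and Gindikin \cite{Gindikin}. The nearest precedent for \eqref{eq:idea} is the setting of \cite{DGR}, where the components of $\Delta$ are the principal minors and spherical series arise from series in their powers by averaging over $K$. The cut-off argument is an $L^2$ form of the one used by Anker \cite{Anker}; compare also \cite{CGT}.

Section \ref{section:prelim} fixes the notation and lists the classical results that we quote. The theorem is stated in Section \ref{section:statement}. Section \ref{section:b} computes $b$, Section \ref{section:reduction} constructs $\Delta$ and $F$, and Section \ref{section:estimate} contains the cut-off argument. These are put together in Section \ref{section:proof}. Section \ref{section:further} gives an example and comments on the scope of the method.

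\subsection*{Notation}
We write $\Z^+=\{0,1,2,\dots\}$. The letters $C$ and $M$ denote positive constants that may change from one occurrence to the next.

\section{Preliminaries}\label{section:prelim}

\subsection{Symmetric spaces in duality}
Let $X_U=U/K$ be a simply connected symmetric space of the compact type, with $U$ compact, connected and semisimple and $K$ connected. Write $\mathfrak u=\mathfrak k\oplus i\fp$, and let $G\subset G_\C=U_\C$ be the connected subgroup with Lie algebra $\mathfrak k\oplus\fp$. Then $X_U$ and $X_G=G/K$ are orbits of the base point $o$ of $X_\C=G_\C/K_\C$. The Killing form gives inner products and norms on $\fp$, on a maximal abelian subspace $\fa\subset\fp$, and on $\fa^*$. Each $x\in X_G$ equals $\exp Y\cdot o$ for a unique $Y\in\fp$, and we put $\|x\|=\|Y\|$.

Let $\Sigma^+$ be a system of positive restricted roots, with multiplicities $m_\alpha$, chamber $\fa^+$, Weyl group $W$ and $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The Iwasawa projection $H:G\to\fa$ is defined by $g\in K\exp H(g)\,N$. For $\b$ in $\Sigma_*^+=\{\b\in\Sigma^+:2\b\notin\Sigma^+\}$ and $\l\in\fa_\C^*$, put
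$$
\l_\b=\frac{\inner{\l}{\b}}{\inner{\b}{\b}}\,,\qquad q_\b=\frac{m_{\b/2}}4\,,\qquad \wrhob=q_\b+\frac{m_\b}2\,.
$$
The multiplicity $m_{\b/2}$ is even (it is $0$ if $\b/2$ is not a root), so $2q_\b$ and $2\wrhob$ are integers.

Let $\b_1,\dots,\b_l$ be the simple roots of $\Sigma_*^+$. The numbers $\l_j=\l_{\b_j}$ are the coordinates of $\l$ in a basis $\omega_1,\dots,\omega_l$ of $\fa^*$, and $\rho_j=\wt\rho_{\b_j}\ge\frac12$. Put $\Omega=\max_j\|\omega_j\|$ and $\Lambda^+=\sum_j\Z^+\omega_j$. If $\mu\in\Lambda^+$, all $\mu_\b$ are integers, and we write $|\mu|=\sum_j\mu_j$. For $z\in\C^l$ we write $z^\l=\prod_jz_j^{\l_j}$, with principal branches.

\subsection{Spherical functions}
The spherical functions on $X_G$ are given by Harish-Chandra's integral
\begin{equation}\label{eq:HC}
\varphi_\l(g\cdot o)=\int_Ke^{(\l-\rho)(H(gk))}\,dk\,.
\end{equation}
They are entire and $W$-invariant in $\l$. The irreducible unitary representations $\pi_\mu$ of $U$ having a $K$-fixed unit vector $e_\mu$ are indexed by their highest weights $\mu\in\Lambda^+$, and they extend holomorphically to $G_\C$. The function $\psi_\mu(g\cdot o)=\inner{\pi_\mu(g)e_\mu}{e_\mu}$ is holomorphic on $X_\C$ and equals $\varphi_{\mu+\rho}$ on $X_G$. By Weyl's formula, $d(\mu)=\dim\pi_\mu$ is a polynomial in $\mu$. See \cite[Ch.~IV, \S4 and Ch.~V, \S4]{He2}.

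For $Y\in\fp$ the operator $\pi_\mu(\exp Y)$ is self-adjoint. Since $Y$ is $K$-conjugate to an element of $\fa$ and the weights of $\pi_\mu$ have length at most $\|\mu\|\le\Omega|\mu|$, we have
\begin{equation}\label{eq:opnorm}
\|\pi_\mu(u\exp Y)\|\le e^{\Omega|\mu|\,\|Y\|}\,,\qquad u\in U,\ Y\in\fp\,.
\end{equation}

\subsection{Spherical harmonic analysis}
Fix an invariant measure $dx$ on $X_G$. The spherical transform of a $K$-invariant function $f$, and the Fourier transform of a function $v$ on $\fa$, are
$$
\wt f(\l)=\int_{X_G}f(x)\varphi_{-\l}(x)\,dx\,,\qquad \widehat v(\l)=\int_\fa v(H)e^{-\l(H)}\,dH\,.
$$
We quote the following classical results.

\smallskip\noindent
\emph{The Gindikin--Karpelevich formula} \cite[Ch.~IV, Theorem 6.14 and Proposition 7.2]{He2}. Up to a nonzero constant factor, Harish-Chandra's function $c(\l)$ is $\prod_{\b\in\Sigma_*^+}c_\b(\l_\b)$, where
\begin{equation}\label{eq:GK}
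c_\b(z)=\frac{2^{-2z}\,\Gamma(2z)}{\Gamma(z+q_\b+\frac12)\,\Gamma(z+\wrhob)}\,.
\end{equation}
The product $c(\l)c(-\l)$ is $W$-invariant. On $i\fa^*$ it equals $|c(\l)|^2$, and its reciprocal has polynomial growth there.

\smallskip\noindent
\emph{Vretare's formula} \cite{Vretare}, \cite[Ch.~III, Theorem 9.10]{He3}. For $\mu\in\Lambda^+$,
\begin{equation}\label{eq:Vretare}
d(\mu)=\lim_{\l\to\rho}\frac{c(\l)c(-\l)}{c(\l+\mu)c(-\l-\mu)}\,.
\end{equation}

\smallskip\noindent
\emph{Harish-Chandra's estimate} \cite[\S4.6]{GV}. For $H\in\overline{\fa^+}$ and $\l\in\fa_\C^*$,
\begin{equation}\label{eq:HCest}
|\varphi_\l(\exp H\cdot o)|\le C(1+\|H\|)^M e^{-\rho(H)}\max_{w\in W}e^{\Re w\l(H)}\,.
\end{equation}
In polar coordinates $dx$ has density at most $Ce^{2\rho(H)}$ \cite[Ch.~I, Theorem 5.8]{He2}.

\smallskip\noindent
\emph{The Plancherel theorem} \cite[Ch.~IV, Theorem 7.5]{He2}. For a suitable Lebesgue measure $d\l$ on $i\fa^*$, the spherical transform extends to a unitary map from $L^2(X_G)^K$ onto $L^2(i\fa^*,|W|^{-1}|c(\l)|^{-2}d\l)^W$. On integrable elements $h$ of the latter space its inverse, being its adjoint, is
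\begin{equation}\label{eq:J}
\mathcal Jh(x)=\frac1{|W|}\int_{i\fa^*}h(\l)\varphi_\l(x)\,\frac{d\l}{|c(\l)|^2}\,.
\end{equation}

\smallskip\noindent
\emph{The Paley--Wiener theorem} of Helgason, Gangolli and Rosenberg \cite[Ch.~IV, Theorem 7.1]{He2}, in the form stated in \cite[Theorem 3.8]{OPPW}. If $v\in C_c^\infty(\fa)^W$ is supported in a compact convex $W$-invariant set $E$, then $\widehat v$ is the spherical transform of a smooth $K$-invariant function supported in $K\exp E\cdot o$.

\subsection{Normalization of measures}
We take $dH$ dual to $d\l$, and we transport $d\l$ to each $\sigma+i\fa^*$ by translation. Writing $\l=\sigma+i\sum_jy_j\omega_j$, we define the constant $\kappa\ne0$ by
\begin{equation}\label{eq:kappa}
\kappa\,d\l=i^l\,dy_1\cdots dy_l=d\l_1\cdots d\l_l\,.
\end{equation}

\subsection{Tube domains}
A \emph{tube} is a set $B+i\fa^*$ whose base $B\subset\fa^*$ is open and convex. A holomorphic function on it is \emph{rapidly decreasing} if it is $O((1+\|\Im\l\|)^{-n})$ for every $n$, uniformly for $\Re\l$ in compact subsets of $B$. By Cauchy's theorem, the integral of such a function over $\sigma+i\fa^*$ does not depend on $\sigma\in B$.

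Put $\varepsilon_\b=1$ if $2q_\b=m_{\b/2}/2$ is even, and $\varepsilon_\b=\frac12$ if it is odd. For $0<\delta\le1$ define
\begin{align*}
\mathcal H(\delta)&=\{\l\in\fa_\C^*:\Re\l_\b>-\delta\wrhob\text{ for all }\b\in\Sigma_*^+\}\,,\\
T_\delta&=\{\l\in\fa_\C^*:|\Re\l_\b|<\delta\wrhob\text{ for all }\b\in\Sigma_*^+\}\,,\\
T_{\Sigma,m}&=\{\l\in\fa_\C^*:|\Re\l_\b|<\varepsilon_\b\text{ for all }\b\in\Sigma_*^+\}\,.
\end{align*}
The tube $\mathcal H(\delta)$ contains $T_\delta$, and it contains every $\l$ with $\Re\l_j\ge0$ for all $j$. The bases of $T_\delta$ and $T_{\Sigma,m}$ are bounded and invariant under $W$ and $-1$.

\section{Statement of the Master Theorem}\label{section:statement}

\noindent
Let $A<\pi$, $P>0$ and $0<\delta\le1$. A holomorphic function $a$ on $\mathcal H(\delta)$ belongs to the \emph{Hardy class} $\mathcal H(A,P,\delta)$ if
\begin{equation}\label{eq:Hardy}
|a(\l)|\le C\prod_{j=1}^le^{-P\Re\l_j+A|\Im\l_j|}\,,\qquad\l\in\mathcal H(\delta)\,.
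\end{equation}
The class grows with $A$, so we may assume $A\ge0$. Define the meromorphic functions $b$ and $\wt a$ by
\begin{equation}\label{eq:b}
\frac{b(\l)}{c(\l)c(-\l)}=\kappa\Big(\frac i2\Big)^l\frac{d(\l-\rho)}{\prod_{j=1}^l\sin\pi(\l_j-\rho_j)}\,,\qquad
\wt a(\l)=\sum_{w\in W}a(w\l)b(w\l)\,.
\end{equation}
For $r>0$ let $D_r=U\exp\{H\in\fa:\|H\|<r\}\cdot o$.

\begin{Thm}[Ramanujan's Master Theorem for semisimple symmetric spaces]\label{thm:main}
Let $a\in\mathcal H(A,P,\delta)$.
\begin{enumerate}
\item The series
\begin{equation}\label{eq:series}
f(x)=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d(\mu)a(\mu+\rho)\psi_\mu(x)
\end{equation}
is normally convergent on compact subsets of the open neighborhood $D_{P/\Omega}$ of $X_U$ in $X_\C$, where it defines a $K$-invariant holomorphic function.
\item For every $\sigma\in T_\delta\cap\fa^*$ and every $x\in X_G$ with $\|x\|<P/\Omega$,
\begin{equation}\label{eq:extension}
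f(x)=\frac1{|W|}\int_{\sigma+i\fa^*}\wt a(\l)\varphi_\l(x)\,\frac{d\l}{c(\l)c(-\l)}\,.
\end{equation}
The integral converges uniformly on compact subsets of $X_G$ and does not depend on $\sigma$. It is the restriction of a $K$-invariant holomorphic function on a neighborhood of $X_G$ in $X_\C$.
\item Extend $f$ to $X_G$ by \eqref{eq:extension}. Then
\begin{equation}\label{eq:L2}
\int_{X_G}|f(x)|^2\,dx=\frac1{|W|}\int_{i\fa^*}|\wt a(\l)|^2\,\frac{d\l}{|c(\l)|^2}<\infty\,.
\end{equation}
The $W$-invariant function $\wt a$ is holomorphic on $T_\delta\cap T_{\Sigma,m}$, and
\begin{equation}\label{eq:master}
\int_{X_G}f(x)\varphi_{-\l}(x)\,dx=\sum_{w\in W}a(w\l)b(w\l)\,,\qquad\l\in T_\delta\cap T_{\Sigma,m}\,.
\end{equation}
The integral converges absolutely for all these $\l$, and in the $L^2$ sense on $i\fa^*$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part 3 is slightly stronger than in \cite{OP}. There the integral is shown to converge on some tube around $i\fa^*$, and \eqref{eq:master} holds on the rest of $T_\delta\cap T_{\Sigma,m}$ by analytic continuation.
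\end{Rem}

\begin{Rem}
The constant $\kappa$ is not displayed in \cite{OP}, where $d\l$ means $d\l_1\cdots d\l_l$ in the residue computation and the positive measure in the Plancherel formula. By \eqref{eq:kappa}, formula \eqref{eq:extension} is exactly the identity proved there. In part 3 the constant has to be kept. For instance, if $l=1$ and $a(\l)=e^{-P\l_1}$, then $f$ is real on $X_G$, whereas $\wt a/\kappa$ is purely imaginary for real $\l$.
\end{Rem}

\section{The function $b$}\label{section:b}

\noindent
For $t\in\{\frac12,1,\frac32,\dots\}$ consider the polynomial
$$
Q_t(z)=\frac{\Gamma(z+t)}{\Gamma(z-t+1)}=\prod_{k=1}^{2t-1}(z-t+k)\,.
$$
Its zeros are exactly the zeros of $\sin\pi(z-t)$ in the strip $|\Re z|<t$. We write $\doteq$ for equality up to a nonzero constant factor. The next two formulas are equivalent to those of \cite[\S4]{OP}. As in \cite{OP2}, Euler's reflection formula lets us treat all multiplicities together.

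\begin{Lemma}\label{lemma:b}
Let $p(\l)=\prod_{\b\in\Sigma_*^+}\l_\b\,Q_{q_\b+1/2}(\l_\b)\,Q_{\wrhob}(\l_\b)$. Then
\begin{equation}\label{eq:bexplicit}
d(\l-\rho)\doteq p(\l)\qquad\text{and}\qquad
b(\l)\doteq\frac{\prod_{\b\in\Sigma_*^+\setminus\{\b_1,\dots,\b_l\}}\sin\pi(\l_\b-\wrhob)}{\prod_{\b\in\Sigma_*^+}\sin\pi(\l_\b-q_\b)}\,.
\end{equation}
\end{Lemma}

\begin{proof}
The reflection formula gives
$$
\Gamma(t+z)\Gamma(t-z)\doteq\frac{Q_t(z)}{\sin\pi(z-t)}\,,\qquad\Gamma(2z)\Gamma(-2z)\doteq\frac1{z\sin2\pi z}\,.
$$
Also $\sin2\pi z\doteq\sin\pi(z-q_\b)\sin\pi(z-q_\b-\frac12)$, because $2q_\b\in\Z$. Inserting these in \eqref{eq:GK}, we get
\begin{equation}\label{eq:cc}
c(\l)c(-\l)\,p(\l)\doteq\prod_{\b\in\Sigma_*^+}\frac{\sin\pi(\l_\b-\wrhob)}{\sin\pi(\l_\b-q_\b)}\,.
\end{equation}
The right-hand side is invariant under translation by $\mu\in\Lambda^+$. Hence \eqref{eq:Vretare} reads $d(\mu)=\lim_{\l\to\rho}p(\l+\mu)/p(\l)$, and so $p(\rho+\mu)=p(\rho)d(\mu)$. Both sides are polynomials in $\mu$, so they agree on $\fa_\C^*$. In particular $p(\rho)\neq0$, and the first formula follows. Substituting it and \eqref{eq:cc} in \eqref{eq:b} gives the second.
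\end{proof}

From now on $a\in\mathcal H(A,P,\delta)$ is fixed, and we set
$$
\Phi(\l)=\frac{a(\l)b(\l)}{c(\l)c(-\l)}\,,\qquad V=\{\l\in\mathcal H(\delta):|\Re\l_j|<\rho_j\text{ for all }j\}\,.
$$
The tube $V$ contains $T_\delta$, since $\delta\le1$.

\begin{Cor}\label{cor:b}
{\rm (a)} The function $\Phi$ is holomorphic on $V$. For $\Re\l$ in a compact subset of the base,
\begin{equation}\label{eq:Phi}
|\Phi(\l)|\le C(1+\|\Im\l\|)^Me^{-(\pi-A)\sum_j|\Im\l_j|}\,.
\end{equation}

{\rm (b)} The function $\wt a$ is holomorphic and rapidly decreasing on $T=T_\delta\cap T_{\Sigma,m}$.
\end{Cor}

\begin{proof}
We use that $|\sin\pi z|$ is comparable to $e^{\pi|\Im z|}$ for $|\Im z|\ge1$. Part (a) follows from \eqref{eq:Hardy} and \eqref{eq:b}, because the polynomial $d(\l-\rho)$ is divisible by $\prod_jQ_{\rho_j}(\l_j)$.

For (b), let $\Pi(\l)=\prod_{\b\in\Sigma_*^+}\l_\b$. The function $z/\sin\pi(z-q_\b)$ is holomorphic for $|\Re z|<\varepsilon_\b$. So, by \eqref{eq:bexplicit}, $\Pi ab$ is holomorphic on $T$ and satisfies a bound of the form \eqref{eq:Phi} there. Therefore
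$$
(\Pi\wt a)(\l)=\sum_{w\in W}\det(w)\,(\Pi ab)(w\l)
$$
is holomorphic and rapidly decreasing on $T$. It is odd under each root reflection, so it vanishes on the distinct hyperplanes $\l_\b=0$. Thus $\wt a$ is holomorphic on $T$.

Division by $\Pi$ preserves rapid decrease, by a standard device (cf.\ \cite[Lemma 8.3]{Rudin}). Let $\Re\l$ range over a compact subset of the base. Fix a small $\xi\in\fa^*$ with $\Pi(\xi)\ne0$, and write $\Pi(\l+\zeta\xi)=\Pi(\xi)\prod_\b(\zeta-\zeta_\b)$. For $|\zeta|=1$ we have $|\zeta-\zeta_\b|=|1-\overline{\zeta_\b}\zeta|$. The maximum principle for $\zeta\mapsto\wt a(\l+\zeta\xi)\prod_\b(1-\overline{\zeta_\b}\zeta)$ then gives $|\Pi(\xi)\wt a(\l)|\le\max_{|\zeta|=1}|(\Pi\wt a)(\l+\zeta\xi)|$.
\end{proof}

\section{Reduction to power series}\label{section:reduction}

\noindent
We first construct the map $\Delta$ of \eqref{eq:idea}. Its components are the fundamental conical functions.

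\begin{Lemma}\label{lemma:Delta}
There is a holomorphic map $\Delta=(\Delta_1,\dots,\Delta_l):X_\C\to\C^l$ such that, for $x\in X_G$ and $\l\in\fa_\C^*$,
\begin{equation}\label{eq:Delta}
0<\Delta_j(x)\le e^{\Omega\|x\|}\qquad\text{and}\qquad\varphi_\l(x)=\int_K\Delta(kx)^{\l-\rho}\,dk\,.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\pi_j=\pi_{\omega_j}$ and $e_j=e_{\omega_j}$, and let $v_j$ be a highest weight vector of $\pi_j$. By the Iwasawa decomposition, $\inner{e_j}{\pi_j(g)v_j}=e^{\omega_j(H(g))}\inner{e_j}{v_j}$ for $g\in G$. Irreducibility forces $\inner{e_j}{v_j}\neq0$, and we scale $v_j$ so that $\inner{e_j}{v_j}=1$. Define
$$
\Delta_j(g\cdot o)=\inner{\pi_j(g)e_j}{v_j}\,,\qquad g\in G_\C\,.
$$
Let $x=g\cdot o$ with $g\in\exp\fp$. As $\pi_j(g)$ is self-adjoint, for $k\in K$ we have
$$
\Delta_j(k^{-1}x)=\inner{e_j}{\pi_j(gk)v_j}=e^{\omega_j(H(gk))}=\frac{\|\pi_j(gk)v_j\|}{\|v_j\|}\,.
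$$
Now \eqref{eq:Delta} follows from \eqref{eq:opnorm} and \eqref{eq:HC}.
\end{proof}

The next lemma is Hardy's argument, applied to one variable at a time.

\begin{Lemma}\label{lemma:F}
Let $S=\{z\in(\C\setminus\{0\})^l:|\arg z_j|<\pi-A\text{ for all }j\}$. The integral
\begin{equation}\label{eq:F}
F(z)=\int_{\sigma+i\fa^*}\Phi(\l)\,z^{\l-\rho}\,d\l
\end{equation}
is holomorphic on $S$ and independent of $\sigma\in V\cap\fa^*$. Uniformly on compact subsets of $]0,e^P[^l$,
\begin{equation}\label{eq:Fseries}
F(z)=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d(\mu)a(\mu+\rho)\,z^\mu\,.
\end{equation}
\end{Lemma}

\begin{proof}
We have $|z_j^{\l_j}|=|z_j|^{\Re\l_j}e^{-\arg z_j\Im\l_j}$. By \eqref{eq:Phi}, the integrand is rapidly decreasing on $V$, locally uniformly in $z\in S$. This proves the first assertion.

Let $z\in\,]0,e^P[^l$. We may take $\sigma_j=\rho_j-\frac12$, since $0\le\sigma_j<\rho_j$. With $s=\l-\rho$ and $h(s)=d(s)a(s+\rho)z^s$, formulas \eqref{eq:kappa} and \eqref{eq:b} give
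$$
F(z)=\int_{\Re s_1=\dots=\Re s_l=-1/2}h(s)\prod_{j=1}^l\frac{i\,ds_j}{2\sin\pi s_j}\,.
$$
On the set where all $\Re s_j\ge-\frac12$, the function $h$ is holomorphic and
\begin{equation}\label{eq:h}
|h(s)|\le C\prod_{j=1}^l(1+|s_j|)^Me^{-(P-\log z_j)\Re s_j+A|\Im s_j|}\,.
\end{equation}
Fix $s_2,\dots,s_l$. For $n\in\Z^+$ let $I_n$ be the integral of $ih(s)/(2\sin\pi s_1)$ along the upward line $\Re s_1=n-\frac12$. The only possible pole between this line and the next is $s_1=n$, and $A<\pi$. Hence
$$
I_n-I_{n+1}=(-1)^nh(n,s_2,\dots,s_l)\,.
$$
By \eqref{eq:h}, $I_n\to0$, and so $I_0=\sum_{n\ge0}(-1)^nh(n,s_2,\dots,s_l)$. Because the bound \eqref{eq:h} is a product, Fubini's theorem allows us to repeat this step for $s_2,\dots,s_l$. The result is \eqref{eq:Fseries}, and \eqref{eq:h} also gives the uniform convergence.
\end{proof}

\section{An estimate for the inverse spherical transform}\label{section:estimate}

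\begin{Lemma}\label{lemma:inverse}
Let $B\subset\fa^*$ be the open unit ball of a $W$-invariant norm $\|\cdot\|_B$. Let $h$ be $W$-invariant, holomorphic and rapidly decreasing on $B+i\fa^*$, and let $f=\mathcal Jh$. Then for every $\l\in B+i\fa^*$ the integral $\wt f(\l)$ converges absolutely and equals $h(\l)$.
\end{Lemma}

\begin{proof}
Denote the dual norm on $\fa$ by $\|\cdot\|_B$ as well, and put $X_n=K\exp\{H:\|H\|_B\le n\}\cdot o$ for $n\geq 1$. Fix $0<t<1$. Consider the smooth $W$-invariant function
$$
v(H)=\int_{i\fa^*}h(\l)e^{\l(H)}\,d\l\,.
$$
Given $H$, move the integration to $\sigma+i\fa^*$, where $\|\sigma\|_B=t$ and $\sigma(H)=-t\|H\|_B$. This shows that $v$ and each of its derivatives are $O(e^{-t\|H\|_B})$. By Fourier inversion, $\widehat v=h$ on $i\fa^*$.

Choose $\chi\in C_c^\infty(\fa)^W$ equal to $1$ for $\|H\|_B\le t$ and to $0$ for $\|H\|_B\ge1$, and set $v_n(H)=\chi(H/n)v(H)$. By the Paley--Wiener theorem, $\widehat{v_n}$ is the spherical transform of a function $f_n$ supported in $X_n$. We apply the Plancherel theorems of $X_G$ and of $\fa$. Since $|c|^{-2}$ has polynomial growth and $v-v_n$ vanishes for $\|H\|_B\le tn$, they give
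$$
\|f\|_{L^2(X_G\setminus X_n)}\le\|f-f_n\|_{L^2(X_G)}\le C\sum_{|\gamma|\le M}\|\partial^\gamma(v-v_n)\|_{L^2(\fa)}\le Cn^Me^{-t^2n}\,.
$$
On the other hand, if $\|\Re\l\|_B\le t^3$, then \eqref{eq:HCest} and polar coordinates give
$$
\|\varphi_{-\l}\|_{L^2(X_{n+1})}\le Cn^Me^{t^3n}\,.
$$
By the Cauchy--Schwarz inequality, the integral of $|f\varphi_{-\l}|$ over $X_{n+1}\setminus X_n$ is at most $Cn^Me^{-(t^2-t^3)n}$, which is summable. So $\wt f(\l)$ converges absolutely and uniformly for $\|\Re\l\|_B\le t^3$. As $t<1$ is arbitrary, $\wt f$ is holomorphic on $B+i\fa^*$.

On $i\fa^*$, the spherical transforms of $1_{X_n}f$ tend to $\wt f$ pointwise and to $h$ in $L^2$. Hence $\wt f=h$ on $i\fa^*$, and therefore on the whole tube.
\end{proof}

\section{Proof of the Master Theorem}\label{section:proof}

\noindent
\emph{Part 1.} The set $D_r$ is the image of $U\times\{Y\in\fp:\|Y\|<r\}$ under $(u,Y)\mapsto u\exp Y\cdot o$. It is open because this $U$-equivariant map is a submersion. Indeed, identify the tangent space at $\exp Y\cdot o$ with $\fp\oplus i\fp$ by means of $\exp Y$. Varying $Y$ yields $\fp$, and varying $u$ in the directions $i\fp$ yields $i\cosh(\operatorname{ad}Y)\fp=i\fp$.

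By \eqref{eq:opnorm} we have $|\psi_\mu|\le e^{\Omega r|\mu|}$ on $D_r$ (cf.\ \cite{Lassalle}). The general term of \eqref{eq:series} is thus bounded on $D_r$ by $Cd(\mu)e^{-(P-\Omega r)|\mu|}$, which is summable if $r<P/\Omega$. Every compact subset of $D_{P/\Omega}$ lies in such a $D_r$, and part 1 follows.

\medskip\noindent
\emph{Part 2.} Define
$$
\Xi=\{x\in X_\C:\Delta(Kx)\subset S\}\,,\qquad f^\sharp(x)=\int_KF\big(\Delta(kx)\big)\,dk\quad(x\in\Xi)\,.
$$
Since $K$ is compact, $\Xi$ is open and $f^\sharp$ is holomorphic and $K$-invariant. By \eqref{eq:Delta}, $\Xi$ contains $X_G$.

If $x\in X_G$ and $\|x\|<P/\Omega$, then $\Delta(Kx)$ is a compact subset of $]0,e^P[^l$. We may therefore integrate \eqref{eq:Fseries} term by term. The average of $\Delta^\mu$ is $\varphi_{\mu+\rho}=\psi_\mu$, so $f^\sharp(x)=f(x)$.

For arbitrary $x\in X_G$ we insert \eqref{eq:F} instead. Fubini's theorem and \eqref{eq:Delta} give
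\begin{equation}\label{eq:fsharp}
f^\sharp(x)=\int_{\sigma+i\fa^*}\Phi(\l)\varphi_\l(x)\,d\l\,,\qquad\sigma\in V\cap\fa^*\,.
\end{equation}
The convergence is uniform on compact sets because $|\varphi_\l|\le\varphi_\sigma$. If $\sigma\in T_\delta\cap\fa^*$, then \eqref{eq:fsharp} holds with any $w\sigma$ in place of $\sigma$. Equivalently, it holds with $\Phi(w\l)$ in place of $\Phi(\l)$. Since $\sum_w\Phi(w\l)=\wt a(\l)/(c(\l)c(-\l))$, averaging over $W$ identifies $f^\sharp(x)$ with the right-hand side of \eqref{eq:extension}. This proves part 2.

\medskip\noindent
\emph{Part 3.} By Corollary \ref{cor:b}(b), $\wt a$ is holomorphic and rapidly decreasing on $T_\delta\cap T_{\Sigma,m}$. Formula \eqref{eq:extension} with $\sigma=0$ says that the extension of $f$ is $\mathcal J\wt a$. The Plancherel theorem gives \eqref{eq:L2} and the convergence in $L^2$. Lemma \ref{lemma:inverse}, with $B$ the base of $T_\delta\cap T_{\Sigma,m}$, gives the absolute convergence and \eqref{eq:master}. \qed

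\section{Further remarks}\label{section:further}

\noindent
The domain of absolute convergence in \eqref{eq:master} cannot be enlarged in general. Let $X_G=\mathrm{SL}(2,\C)/\mathrm{SU}(2)$, write $\l$ for $\l_1$ and $t$ for $\b_1(H)$, and scale $dx$ so that $\kappa=i$. Then
$$
\varphi_\l=\frac{\sinh\l t}{\l\sinh t}\,,\qquad c(\l)=\frac1\l\,,\qquad d(\l-\rho)=\l^2\,,\qquad b(\l)=-\frac1{2\sin\pi\l}\,.
$$
For $a(\l)=e^{-P\l}$ and $\delta=1$ one finds
$$
f=\frac1{8\sinh t}\Big(\frac1{\cosh^2\frac{P-t}2}-\frac1{\cosh^2\frac{P+t}2}\Big)\,,\qquad\wt a(\l)=\frac{\sinh P\l}{\sin\pi\l}\,.
$$
Here $f$ is asymptotic to a positive multiple of $e^{-2t}$, and $dx$ is a multiple of $\sinh^2t\,dt$. So \eqref{eq:master} converges absolutely precisely on the strip $|\Re\l|<1$, which is $T_\delta\cap T_{\Sigma,m}$.

To obtain part 3 only in the form stated in \cite{OP}, it is enough to apply Lemma \ref{lemma:inverse} to a small Euclidean ball $B$. The Paley--Wiener theorem is then used only for geodesic balls.

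Finally, Lemma \ref{lemma:Delta} depends on the group $K$. Our argument therefore does not cover the theorem of \cite{OP2} for multiplicities that do not come from a symmetric space.

\end{document}
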